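\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\us}{\overline{\sigma}}

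\begin{document}

\title{Algebraic tori and the Oka principle with minimal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a sharp growth threshold below which holomorphic maps from $(\bC^*)^d$ are algebraic up to homotopy. Let $Y$ be a quasi-affine homogeneous space of a connected linear algebraic group. If the homotopy class of a holomorphic map $f:(\bC^*)^d\ra Y$ contains no regular map, then $\log|f|$ grows at least quadratically in $(\log|z_1|,\ldots,\log|z_d|)$. The bound applies equally to torsion classes and to unstable ones.

We show that quadratic growth is attained in every homotopy class of maps to the complex sphere of dimension $d$, and to $\GL_N(\bC)$ in the stable range. For maps of degree $m\neq 0$ to the sphere, the least coefficient of the quadratic term is comparable with $|m|^{2/d}$ when $d$ is even, while for odd $d\geq 3$ it stays between two positive constants. As an application, Loday's theorem on polynomial maps from tori to spheres extends to all maps whose Fourier coefficients decay like a sufficiently narrow Gaussian.
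\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Holomorphic maps from a Stein manifold $X$ to a complex homogeneous space $Y$ are as plentiful as topology allows. The Oka--Grauert principle (see \cite{Fo}) says that the natural map
\begin{equation}\label{oka}
\pi_0\Hol(X,Y)\longrightarrow [X,Y]
\end{equation}
is a bijection. When $X$ and $Y$ are algebraic varieties, regular maps do not enjoy the same freedom. A classical illustration is the following result from \cite{Lo}.

\begin{theorem}[Loday]\label{loday}
Let $d\geq 2$. A map $(S^1)^d\ra S^d$ whose components are trigonometric polynomials is null-homotopic.
\end{theorem}

The complexifications of the torus and of the sphere are
\[
\bT^d:=(\bC^*)^d,\qquad Q_n:=\{w\in\bC^{n+1}~|~w_0^2+\ldots+w_n^2=1\}.
\]
By (\ref{oka}) there are holomorphic maps $\bT^d\ra Q_d$ of every degree, and one would like to know how close to polynomials they can be. This is an instance of a problem of Griffiths \cite{Gr} and Cornalba--Griffiths \cite{CG}, who proposed to refine the Oka principle by growth conditions and to measure the transcendence of a topological class by the least growth of its holomorphic representatives. Their work concerns vector bundles and analytic cycles, in the scale of functions of finite order. In this article we solve the problem of least growth in the situation of Loday's theorem, and we prove the lower bound for all quasi-affine homogeneous targets. The extremal maps turn out to have order zero, so that a finer scale is needed.

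Put $\Log z:=(\log|z_1|,\ldots,\log|z_d|)\in\bR^d$. For a holomorphic map $f:\bT^d\ra\bC^N$ define
\[
M_f(R):=\max_{|\Log z|\leq R}\log^+|f(z)|,
\]
\[
\ls(f):=\liminf_{R\ra\infty}\frac{M_f(R)}{R^2},\qquad \us(f):=\limsup_{R\ra\infty}\frac{M_f(R)}{R^2}.
\]
We call $\ls(f)$ the \emph{lower type} and $\us(f)$ the \emph{type} of $f$. By Cauchy's inequalities, $M_f(R)=O(R)$ exactly when $f$ is a Laurent polynomial, and the type is finite exactly when the Laurent coefficients are $O(e^{-a|k|^2})$ for some $a>0$. There are many transcendental maps between these two rates. Our first result says that they produce no new homotopy classes.

\begin{theorem}\label{thA}
Let $Y=G/H$ be a homogeneous space of a connected complex linear algebraic group, embedded as a locally closed subvariety of $\bC^N$, and let $d\geq 1$. There exists $c>0$ such that every holomorphic map $f:\bT^d\ra Y$ with $\ls(f)<c$ is homotopic to a regular map.
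\end{theorem}

A version for arbitrary smooth quasi-affine targets is given in Corollary \ref{periph}. For spheres the constant is explicit and does not depend on the dimension of the target.

\begin{theorem}\label{thB}
Let $n\geq 2$ and $c_d:=1/(20d^2(d+1))$. Every holomorphic map $f:\bT^d\ra Q_n$ with $\ls(f)<c_d$ is null-homotopic.
\end{theorem}

The exponent $2$ in these statements is the right one. Recall that maps $\bT^d\ra Q_d$ are classified up to homotopy by their degree, and let $\sigma_d(m)$ be the infimum of $\us(f)$ over the holomorphic maps $f:\bT^d\ra Q_d$ of degree $m$. The behavior of this number depends on the parity of $d$.

\begin{theorem}\label{thC}
For every $d\geq 2$ there exists $C\geq 1$ such that, for all integers $m\neq 0$,
\begin{align}
\label{even} C^{-1}|m|^{2/d}&\leq\sigma_d(m)\leq C|m|^{2/d} &&\text{if $d$ is even},\\
\label{odd} C^{-1}&\leq\sigma_d(m)\leq C &&\text{if $d$ is odd}.
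\end{align}
The lower bounds hold also for the lower type of every map of degree $m$.
\end{theorem}

The odd case leads to a complete answer for invertible matrices in the stable range. Here $z^k:=z_1^{k_1}\cdots z_d^{k_d}$.

\begin{theorem}\label{thD}
Let $d\leq 2N-1$. There exist $c,C>0$ with the following properties.
\begin{itemize}
\item[(i)] A holomorphic map $f:\bT^d\ra\GL_N(\bC)$ with $\ls(f)<c$ is homotopic to $\diag(z^k,1,\ldots,1)$ for some $k\in\bZ^d$.
\item[(ii)] Every continuous map $\bT^d\ra\GL_N(\bC)$ is homotopic to a holomorphic map of type at most $C$.
\end{itemize}
\end{theorem}

Thus, for these targets, the least growth of $M_f(R)$ in a homotopy class is bounded, linear or quadratic, and no other rate occurs. Returning to the compact torus, we obtain the following extension of Theorem \ref{loday}.

\begin{cor}\label{corF}
Let $n\geq 2$ and let $\varphi:(S^1)^d\ra Q_n$ be continuous, for instance with values in $S^n$. If the Fourier coefficients of $\varphi$ are $O(e^{-a|k|^2})$ with $a>5d^2(d+1)$, then $\varphi$ is null-homotopic. On the other hand, for every $d\geq 2$ there exist $a>0$ and a map $(S^1)^d\ra Q_d$ of degree one whose Fourier coefficients are $O(e^{-a|k|^2})$.
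\end{cor}

Apart from \cite{Lo} and \cite{CG}, the closest earlier results that we know come from band theory. Chen, Mazaheri, Seidel and Tang \cite{CMST} showed that an isolated flat band of a Hamiltonian of finite range has zero Chern number. Read \cite{Re} used algebraic $K$-theory to extend this to the stable invariants in all dimensions and symmetry classes. Like Loday's theorem, these are statements about finite Fourier series. In the other direction, Kapit and Mueller \cite{KM} obtained flat Chern bands from Hamiltonians with Gaussian coefficients.

Lower bounds for the growth of transcendental maps traditionally come from integrals of curvature forms, and this is how we prove the left hand side of (\ref{even}). That method has two limitations here. It does not see torsion classes, such as the one in Example \ref{torsion}, and (\ref{odd}) shows that in odd dimensions the type does not bound the degree at all. We use instead the freedom to slide the compact torus through $\bT^d$. If the type is small, there is a position in which a single term of the Laurent series dominates all the others. This is a version in several variables of the maximal term argument of Wiman and Valiron (see \cite{Ha}), and dominant terms are used in the same way in the theory of amoebas \cite{FPT}. To pass to homogeneous spaces we use the reduction of torsors to finite subgroups, due to Chernousov, Gille and Reichstein \cite{CGR}, and then a fixed point on the flag variety, in the spirit of \cite{RY}. The maps of finite type are built from theta functions.

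\vspace{0.3cm}

Let us also say what is not proved. The source is always a torus, so the problem of \cite{CG} for a general affine variety is not addressed. We do not show that \emph{every} homotopy class of maps from $\bT^d$ to a homogeneous space contains a map of finite type; the existence results are those of Theorems \ref{thC} and \ref{thD} and of Example \ref{torsion}. The maps in the second half of Corollary \ref{corF} take values in the complex sphere, and we do not claim that they can be chosen real. No attempt is made to optimize the constants.

We write $T_y:=\Log^{-1}(y)$ and $T^d:=T_0$. Each inclusion $T_y\subset\bT^d$ is a homotopy equivalence, so the class of a map on $\bT^d$ can be read on any one of these tori. The letter $C$ denotes constants which may change from line to line. We will often use that
\begin{equation}\label{poly}
M_{P\circ f}\leq eM_f+C
\end{equation}
for a polynomial map $P$ of degree $e$.

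\section{Laurent series of small type}\label{sec2}

Everything in the lower bounds of Theorems \ref{thA} and \ref{thB} rests on the next statement. For $\rho>d\log 3$ put
\[
\epsilon(\rho):=\frac{3^de^{-\rho}}{1-3^de^{-\rho}}.
\]

\begin{lem}\label{dominant}
Let $F_1,\ldots,F_s$ be vector valued holomorphic functions on $\bT^d$, none of them identically zero, and let $M:=\sum_j M_{F_j}$. Suppose that $\rho>d\log 3$ and
\begin{equation}\label{small}
18d^2\rho\,\liminf_{R\ra\infty}\frac{M(R)}{R^2}<1.
\end{equation}
Then there exist $y\in\bR^d$, exponents $k_j\in\bZ^d$ and non-zero vectors $v_j$ such that
\[
|z^{-k_j}F_j(z)-v_j|\leq\epsilon(\rho)|v_j|,\qquad z\in T_y,\quad j=1,\ldots,s.
\]
\end{lem}

\begin{proof}
Write $F_j=\sum_k a_{j,k}z^k$. For the non-zero coefficients put
\[
\ell_{j,k}(y):=\log|a_{j,k}|+\langle k,y\rangle,\qquad u_j:=\max_k\ell_{j,k},\qquad u:=\sum_j u_j.
\]
Since the series converge on all of $\bT^d$, we have $\ell_{j,k}\ra-\infty$ locally uniformly as $|k|\ra\infty$. Hence each $u_j$ is locally the maximum of finitely many affine functions with integral slopes. Cauchy's inequalities, and the existence of one non-zero coefficient in each series, give
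\[
-C(1+|y|)\leq u(y)\leq M(|y|).
\]

Call $y$ \emph{good} if $u$ is affine on each of the $d$ segments $[y-\rho e_i,y+\rho e_i]$, where $e_i$ is the standard basis. We claim that good points exist. Take $L\geq\rho$ and let $\Omega_L$ be the oscillation of $u$ on the cube $[-3L,3L]^d$, so that
\[
\Omega_L\leq M(3\sqrt d\,L)+CL.
\]
Restrict $u$ to a line parallel to $e_i$ which meets $[-L,L]^d$. We get a convex, piecewise affine function of $y_i$ with integral slopes. By convexity its one-sided slopes at the points of $[-2L,2L]$ lie between $-\Omega_L/L$ and $\Omega_L/L$. Each corner raises the slope by at least $1$, so there are at most $2\Omega_L/L$ corners in this interval. The points of $[-L,L]$ within distance $\rho$ of a corner therefore fill a proportion at most $2\rho\,\Omega_L/L^2$ of $[-L,L]$. By Fubini, the points which are not good fill a proportion at most $2d\rho\,\Omega_L/L^2$ of $[-L,L]^d$. By (\ref{small}) this is less than $1$ for suitable large $L$, which proves the claim.

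Fix a good $y$. The $u_j$ are convex and their sum is affine on the $d$ segments, so each $u_j$ is affine on them. Choose $k_j$ with $u_j(y)=\ell_{j,k_j}(y)$. On each segment $u_j-\ell_{j,k_j}$ is affine, non-negative and zero at the midpoint, hence it vanishes. Consequently $\ell_{j,k}(y\pm\rho e_i)\leq\ell_{j,k_j}(y\pm\rho e_i)$ for all $k$ and $i$, which means that
\[
\ell_{j,k}(y)\leq\ell_{j,k_j}(y)-\rho|k-k_j|_{\infty}.
\]
For $l\geq 1$, at most $(2l+1)^d\leq 3^{dl}$ exponents satisfy $|k-k_j|_\infty=l$. Summing over $l$ we obtain the estimate, with $v_j:=a_{j,k_j}$.
\end{proof}

\begin{cor}\label{nozero}
If $g:\bT^d\ra\bC$ is holomorphic, $g\not\equiv 0$ and $\ls(g)<c_d$, then $g$ has no zeros on some torus $T_y$.
\end{cor}

\begin{proof}
Take $\rho=(d+1)\log 3$. Then $\epsilon(\rho)=1/2$, and (\ref{small}) holds because $18\log 3<20$.
\end{proof}

This already settles the case of spheres.

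\begin{proof}[Proof of Theorem \ref{thB}]
The linear forms $w_a\pm iw_b$ with $a\neq b$ span the dual of $\bC^{n+1}$. As $f$ does not vanish, one of them, say $\lambda=w_0+iw_1$, satisfies $\lambda\circ f\not\equiv 0$. By Corollary \ref{nozero}, $f$ maps some $T_y$ into $Q_n\cap\{\lambda\neq 0\}$. The equation of $Q_n$ reads $\lambda\cdot(w_0-iw_1)=1-w_2^2-\ldots-w_n^2$, so this open set is isomorphic to $\bC^*\times\bC^{n-1}$. Its inclusion in $Q_n$ is null-homotopic because $Q_n\simeq S^n$ is simply connected.
\end{proof}

For other targets we need the vector valued form of Lemma \ref{dominant}. It says that, projectively, a map of small type is almost constant on a well chosen torus.

\begin{prop}\label{shrink}
Let $U\subset\bC^N$ be a locally closed subvariety with closure $\overline U$. Let $\psi:U\ra Z$ be a morphism to a projective variety, and let $\mathcal W$ be an open cover of $Z$ in the classical topology. There exists $c>0$ with the following property. If $f:\bT^d\ra\overline U$ is holomorphic, the image of $f$ meets $U$ and $\ls(f)<c$, then for some $y$ we have $f(T_y)\subset U$, and $\psi(f(T_y))$ is contained in one member of $\mathcal W$.
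\end{prop}

\begin{proof}
Embed $Z$ in $\bP^K$. We can cover $U$ by finitely many sets $U_p=\overline U\cap\{p\neq 0\}\subset U$, with $p$ a polynomial, such that on $U_p$ we have $\psi=[P]$ for a polynomial map $P:\bC^N\ra\bC^{K+1}$ without zeros on $U_p$. Let $e\geq 1$ bound the degrees of all the $p$ and $P$. Choose $\rho$ so large that $\epsilon(\rho)<1$ and that, for all $v\neq 0$, the set
\[
\{[v']\in\bP^K~|~|v'-v|\leq\epsilon(\rho)|v|\}
\]
has Fubini--Study diameter less than a Lebesgue number of $\mathcal W$. Put $c:=1/(36ed^2\rho)$.

The image of $f$ meets some $U_p$, and then neither $F_1:=p\circ f$ nor $F_2:=P\circ f$ vanishes identically. By (\ref{poly}), Lemma \ref{dominant} applies to this pair. The estimate for $F_1$ gives $f(T_y)\subset U_p$, and the estimate for $F_2$ gives the second assertion.
\end{proof}

\begin{cor}\label{periph}
Let $Y\subset\bC^N$ be a smooth, locally closed subvariety of dimension $n$, and let $\widehat Y$ be a smooth projective compactification whose boundary is a divisor with normal crossings. There exists $c>0$ such that every holomorphic map $f:\bT^d\ra Y$ with $\ls(f)<c$ factors up to homotopy through a set
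\[
Y\cap\Delta^n=(\Delta^*)^j\times\Delta^{n-j},
\]
where $\Delta^n$ is a coordinate polydisc of $\widehat Y$. In particular $f$ is null-homotopic in $\widehat Y$.
\end{cor}

\begin{proof}
Apply Proposition \ref{shrink} to the inclusion $Y\ra\widehat Y$ and to a cover by polydiscs in which the boundary is a union of coordinate hyperplanes.
\end{proof}

\section{Homogeneous spaces}\label{sec3}

In this section $G$ is a connected complex linear algebraic group, $H$ is a closed subgroup and $Y=G/H$. The bundle $G\ra Y$ need not be locally trivial in the Zariski topology. The following result from \cite{CGR} replaces local triviality.

\begin{theorem}[Chernousov--Gille--Reichstein]\label{cgr}
Every complex linear algebraic group $H$ has a finite subgroup $S$ such that $H^1(K,S)\ra H^1(K,H)$ is surjective for all field extensions $K$ of $\bC$.
\end{theorem}

We fix such a subgroup $S\subset H$.

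\begin{lem}\label{strata}
There is a finite partition of $Y$ into irreducible, locally closed subvarieties $U_i$ such that each inclusion $U_i\subset Y$ lifts to a morphism $s_i:U_i\ra G/S$.
\end{lem}

\begin{proof}
Let $V\subset Y$ be closed and irreducible. By Theorem \ref{cgr}, over the generic point of $V$ the $H$-torsor $G\ra Y$ has a reduction to $S$. Such a reduction is a section of $G/S\ra Y$ over that point, and it extends to a dense open subset of $V$. We conclude by Noetherian induction.
\end{proof}

Let $B\subset G$ be a Borel subgroup. The finite group $S$ acts on the right on the flag variety $B\backslash G$, so the quotient $Z:=B\backslash G/S$ is projective. We look next at the natural morphism
\[
\pi:G/S\ra Z.
\]
Its topology over small open sets is carried by algebraic tori.

\begin{lem}\label{slice}
Every point of $Z$ has a classical open neighborhood $W$ such that $\pi^{-1}(W)$ deformation retracts onto the image of a morphism
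\[
D/A\ra G/S,\qquad tA\mapsto g_0tS,
\]
which is a homeomorphism onto its image. Here $g_0\in G$, $D$ is a maximal torus of $G$ and $A$ is a subgroup of $D\cap S$.
\end{lem}

\begin{proof}
Let the point be $Bg_0S$ and put $B':=g_0^{-1}Bg_0$. The stabilizer in $S$ of $Bg_0\in B\backslash G$ is $A:=S\cap B'$. It is a subgroup of the connected solvable group $B'$ which consists of semisimple elements, hence it lies in a maximal torus $D$ of $B'$ (\cite{Bor}, Theorem 10.6). We have $B'=B'_uD$, where $B'_u$ is the unipotent radical.

Choose an $\Ad(A)$-invariant complement of $\mathrm{Lie}(B')$ in $\mathrm{Lie}(G)$, and an $\Ad(A)$-invariant open ball $\mathfrak m$ in this complement. If $\mathfrak m$ is small, then $v\mapsto Bg_0\exp v$ maps it biholomorphically onto an $A$-invariant open set $\widetilde W\subset B\backslash G$, and $\widetilde Ws\cap\widetilde W=\emptyset$ for $s\in S\setminus A$. Let $W=\widetilde W/A$ be the image of $\widetilde W$ in $Z$.

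The preimage of $\widetilde W$ in $G$ is parametrized biholomorphically by
\[
B'_u\times D\times\mathfrak m\ni(u,t,v)\longmapsto g_0\,u\,t\exp v,
\]
and $\pi^{-1}(W)$ is its quotient by $A$. In these coordinates the action is
\[
(u,t,v)\cdot a=(u,ta,\Ad(a^{-1})v).
\]
Contracting $B'_u$ to the identity and $\mathfrak m$ linearly to $0$ is therefore an $A$-equivariant deformation retraction onto $g_0D$. It descends to the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Let $\mathcal W$ be a cover of $Z$ by open sets as in Lemma \ref{slice}. Apply Proposition \ref{shrink} to each of the finitely many morphisms $\pi\circ s_i:U_i\ra Z$, and let $c$ be the smallest of the resulting constants.

Suppose that $\ls(f)<c$. Since $\bT^d$ is connected, the Zariski closure of $f(\bT^d)$ in $Y$ is irreducible. Its generic point belongs to some $U_i$, and then the image of $f$ is contained in $\overline{U_i}$ and meets $U_i$. Hence there is a $y$ such that $f|_{T_y}$ lifts to the map $s_i\circ f|_{T_y}$, with values in $\pi^{-1}(W)$ for some $W\in\mathcal W$. By Lemma \ref{slice} this lift is homotopic to a map which factors through $D/A$.

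Now $D/A$ is an algebraic torus. A continuous map $T_y\ra D/A$ is determined up to homotopy by its effect on $\pi_1$, and so it is homotopic to the restriction of an algebraic homomorphism $\chi:\bT^d\ra D/A$. It follows that $f$ is homotopic to the regular map $z\mapsto g_0\chi(z)H$.
\end{proof}

\begin{rem}\label{groups}
If $H$ is trivial then so are $S$ and $A$, and $g_0$ can be joined to the identity. Thus a map $\bT^d\ra G$ of small lower type is homotopic to a homomorphism into a maximal torus.
\end{rem}

\section{Theta functions and maps of degree one}\label{sec4}

We turn to the existence of essential maps of finite type. We use the following models of the quadrics, as in \cite{ADF}:
\begin{align*}
Q_{2k}&=\{(\xi,\eta,\tau)\in\bC^k\times\bC^k\times\bC~|~\xi\cdot\eta=\tau(1-\tau)\},\\
Q_{2k+1}&=\{(\xi,\eta)\in\bC^{k+1}\times\bC^{k+1}~|~\xi\cdot\eta=1\}.
\end{align*}
They differ from the models of the Introduction by affine changes of coordinates, which do not affect types. The changes of coordinates, and the way in which degrees are computed, are recalled in Appendix \ref{app}.

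We will need the corona theorem with growth conditions of \cite{Ho}. Let $p\geq 0$ be a plurisubharmonic function on an open set $\Omega\subset\bC^n$, and let $A_p$ be the ring of holomorphic functions on $\Omega$ with $|g|\leq C_1e^{C_2p}$ for some $C_1,C_2$.

\begin{theorem}[H\"ormander]\label{corona}
Assume that $A_p$ contains the polynomials, and that there are constants $K_1,\ldots,K_4$ such that $z\in\Omega$ and $|\zeta-z|\leq e^{-K_1p(z)-K_2}$ imply $\zeta\in\Omega$ and $p(\zeta)\leq K_3p(z)+K_4$. If $g_1,\ldots,g_r\in A_p$ satisfy $\sum|g_j|\geq ce^{-Cp}$ for some $c,C>0$, then they generate the unit ideal of $A_p$.
\end{theorem}

The hypotheses hold for $\Omega=\bT^2$ and $p=|\Log z|^2$. Indeed $|z_j|\geq e^{-p(z)-1}$, so $|\zeta-z|\leq e^{-p(z)-2}$ implies $|\zeta_j/z_j-1|\leq 1/e$. In this case $A_p$ is the ring of functions of finite type.

Let us say that a holomorphic map $(\xi,\eta,\tau):\bT^{2k}\ra Q_{2k}$ is \emph{simple} if there is exactly one point of $T^{2k}$ where $\xi=0$ and $\tau=0$, and if $\xi:T^{2k}\ra\bC^k$ is a local diffeomorphism at that point. By Lemma \ref{deg}, simple maps have degree $\pm 1$.

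\begin{prop}\label{base}
There exists a simple map $f_2:\bT^2\ra Q_2$ of finite type.
\end{prop}

\begin{proof}
Write $z=(e^{2\pi is},e^{2\pi it})$ with $(s,t)\in\bC^2$, and consider the Zak transform of the Gaussian
\[
a(s,t):=\sum_{n\in\bZ}e^{-\pi(s+n)^2+2\pi int}=e^{-\pi s^2}\theta(t+is),\qquad \theta(u):=\sum_{n\in\bZ}e^{-\pi n^2+2\pi inu}.
\]
The zeros of $\theta$ are simple and form the set $\frac{1+i}2+\bZ+i\bZ$, and the function $|\theta(u)|e^{-\pi(\Imag u)^2}$ has periods $1$ and $i$. Since $\theta(u)$ and $\theta(u+\frac i2)$ have no common zero, periodicity gives
\begin{equation}\label{thetabd}
|\theta(u)|\leq Ce^{\pi(\Imag u)^2},\qquad |\theta(u)|+|\theta(u+\tfrac i2)|\geq C^{-1}\qquad (u\in\bC).
\end{equation}

Put
\[
a_1(s,t):=a(s,t),\qquad a_2(s,t):=a(s+\tfrac12,t),\qquad a'_j(s,t):=a_j(s,-t).
\]
All four functions have period $1$ in $t$. Under $s\mapsto s+1$ the $a_j$ get multiplied by $e^{-2\pi it}$ and the $a'_j$ by $e^{2\pi it}$. Hence the products $a_ja'_l$ are holomorphic functions on $\bT^2$. On the set $0\leq\Real s\leq 1$, which maps onto $\bT^2$, (\ref{thetabd}) yields
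\[
C^{-1}\leq|a_1|+|a_2|\leq Ce^{C|\Log z|^2},
\]
and likewise for $|a'_1|+|a'_2|$. So the four products have finite type and the sum of their moduli is bounded away from $0$. By Theorem \ref{corona} there are functions $h_{jl}$ of finite type with $\sum h_{jl}a_ja'_l=1$. Let $b_j:=\sum_l h_{jl}a'_l$, so that
\begin{equation}\label{bezout}
a_1b_1+a_2b_2=1,
\end{equation}
and define
\[
f_2=(\xi,\eta,\tau):=(a_1b_2,\;a_2b_1,\;a_1b_1).
\]
This is a map of finite type on $\bT^2$, and $\xi\eta=\tau(1-\tau)$ by (\ref{bezout}).

Since $b_1$ and $b_2$ have no common zero, $\xi=\tau=0$ is equivalent to $a_1=0$. For real $s,t$ this happens only at $s\equiv t\equiv\frac12$ modulo $\bZ$. At that point $b_2\neq 0$ by (\ref{bezout}). Hence, near it, $\xi$ is the product of $t+is-\frac{1+i}2$ with a function without zeros, and $f_2$ is simple.
\end{proof}

We raise the dimension with two polynomial maps, which are algebraic models of smash products of spheres. Maps of this kind are well known (see \cite{Lo,ADF}), and we only need the formulas. The first one is
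\[
\mu:Q_{2k}\times Q_{2l}\ra Q_{2k+2l},
\]
\[
\mu\bigl((\xi,\eta,\tau),(\xi',\eta',\tau')\bigr):=\Bigl((\xi,\xi'),\;\bigl((1-\tau')\eta,(1-\tau)^2\eta'\bigr),\;\tau+\tau'-\tau\tau'\Bigr).
\]
It is well defined because $\tau'':=\tau+\tau'-\tau\tau'$ satisfies $1-\tau''=(1-\tau)(1-\tau')$, and therefore
\[
\tau''(1-\tau'')=(1-\tau')\,\tau(1-\tau)+(1-\tau)^2\,\tau'(1-\tau').
\]
The second one is
\[
\nu:Q_{2k}\times\bC^*\ra Q_{2k+1},
\]
\[
\nu\bigl((\xi,\eta,\tau),v\bigr):=\Bigl(\bigl(\xi,\;\tau+(1-\tau)v\bigr),\;\bigl((2-v-v^{-1})\eta,\;\tau+(1-\tau)v^{-1}\bigr)\Bigr),
\]
which is well defined by the identity
\[
\bigl(\tau+(1-\tau)v\bigr)\bigl(\tau+(1-\tau)v^{-1}\bigr)=1-\tau(1-\tau)(2-v-v^{-1}).
\]

\begin{prop}\label{degone}
For $k\geq 1$ define inductively
\[
f_{2k+2}(z',z''):=\mu\bigl(f_{2k}(z'),f_2(z'')\bigr),\qquad f_{2k+1}(z',v):=\nu\bigl(f_{2k}(z'),v\bigr).
\]
Then, for every $d\geq 2$, the map $f_d:\bT^d\ra Q_d$ has finite type and degree $\pm 1$.
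\end{prop}

\begin{proof}
The type is finite by (\ref{poly}). If $\xi=0$ and $\xi'=0$ then $\tau,\tau'\in\{0,1\}$, and in that case $\tau''=0$ exactly when $\tau=\tau'=0$. By induction all the maps $f_{2k}$ are simple, so they have degree $\pm 1$.

For $f_{2k+1}$ we count the points of $T^{2k+1}$ where $\xi=0$ and $\lambda:=\tau+(1-\tau)v$ is a negative real number. If $\xi=0$ and $\tau=1$ then $\lambda=1$. If $\xi=0$ and $\tau=0$ then $\lambda=v$. So there is exactly one such point, and $v=-1$ there. At this point the differential of $(\xi,\Imag\lambda)$ along $T^{2k}\times S^1$ is block triangular with invertible diagonal blocks. By Lemma \ref{deg} the degree is $\pm 1$.
\end{proof}

\section{Type and degree}\label{sec5}

The substitution $z_1\mapsto z_1^{-1}$ changes the sign of the degree and preserves the type. We may therefore ignore signs in this section. We start with the upper bounds of Theorem \ref{thC}.

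\begin{prop}\label{upper}
Let $d\geq 2$ and $m\geq 1$. Then
\[
\sigma_d(m)\leq 4d^2m^{2/d}\,\us(f_d).
\]
If $d$ is odd then also $\sigma_d(m)\leq\us(f_{d-1})$.
\end{prop}

\begin{proof}
Let $b:=\lfloor m^{1/d}\rfloor+1\leq 2m^{1/d}$. Since $m<b^d$ we can write $m=\sum_{j=0}^{d-1}m_jb^j$ with $0\leq m_j<b$. Consider the integral matrix
\[
E:=\begin{pmatrix}
b&-1&&\\
&\ddots&\ddots&\\
&&b&-1\\
m_0&\cdots&m_{d-2}&m_{d-1}
\end{pmatrix}.
\]
Number the columns from $0$ to $d-1$ and add $b^j$ times the $j$-th column to the column $0$, for $j\geq 1$. That column becomes $(0,\ldots,0,m)$, so $\det E=\pm m$. The operator norm of $E$ is at most $db$. The monomial endomorphism $\chi_E$ of $\bT^d$ with matrix $E$ has degree $\pm m$ on $T^d$ and satisfies $\Log\chi_E(z)=E\Log z$. Hence $f_d\circ\chi_E$ has degree $\pm m$ and type at most $d^2b^2\,\us(f_d)$.

If $d$ is odd, consider instead $g(z',v):=f_d(z',v^m)$, which also has degree $\pm m$. For fixed $v$ the map $\nu$ is affine in $(\xi,\eta,\tau)$, and its formula gives
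\[
M_g(R)\leq M_{f_{d-1}}(R)+mR+C.
\]
The linear term does not contribute to the type.
\end{proof}

In even dimensions the degree is the integral of a form of type $(k,k)$, and we can estimate it by the integration by parts of Chern, Levine and Nirenberg \cite{CLN}.

\begin{prop}\label{lower}
Let $d=2k$. There is a constant $C$, depending only on $d$, such that every holomorphic map $f:\bT^d\ra Q_d$ satisfies
\[
|\deg f|\leq C\,\ls(f)^k.
\]
\end{prop}

\begin{proof}
Let $\omega:=dd^c\log(1+|w|^2)$ be the Fubini--Study form on the projective closure $\overline Q_d$, and let $\alpha$ be the closed $(k,k)$-form on $\overline Q_d$ given by Lemma \ref{deg}. Put
\[
u:=\log(1+|f|^2),\qquad \kappa:=dd^c|\Log z|^2.
\]
Then $u\geq 0$ and $dd^cu=f^*\omega$, while $\kappa$ is a translation invariant K\"ahler form on $\bT^d$. We write $y=\Log z$ and $dy:=dy_1\wedge\ldots\wedge dy_d$. We claim that, pointwise,
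\begin{equation}\label{pointwise}
|f^*\alpha\wedge dy|\leq C\,(dd^cu)^k\wedge\kappa^k.
\end{equation}
Indeed, choose at a given point a $\kappa$-unitary frame whose images under $df$ are $\omega$-orthogonal, of lengths $\lambda_1,\ldots,\lambda_d$. For a set $I$ of $k$ indices put $\lambda_I:=\prod_{j\in I}\lambda_j$. Since $\overline Q_d$ is compact, $\alpha$ is bounded with respect to $\omega$. So the $(I,J)$ coefficient of $f^*\alpha$ is at most $C\lambda_I\lambda_J\leq C(\lambda_I^2+\lambda_J^2)$ in absolute value. The form $dy$ has constant $\kappa$-norm, and $(dd^cu)^k\wedge\kappa^k$ is a positive constant times $\sum_I\lambda_I^2\,\kappa^d$. This proves (\ref{pointwise}).

For $0\leq j\leq k$ let
\[
I_j(R):=\int_{|y|\leq R}(dd^cu)^j\wedge\kappa^{d-j}.
\]
The integral of $f^*\alpha$ over each $T_y$ is $\pm\deg f$, with a fixed sign. By Fubini and (\ref{pointwise}),
\begin{equation}\label{fubini}
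|\deg f|\,R^d\leq C\,I_k(R).
\end{equation}

Let $\chi\geq 0$ be a smooth function on $\bR^d$, equal to $1$ for $|y|\leq 1$ and supported in $|y|<2$, and let $\chi_R(z):=\chi(y/R)$. This function has compact support in $\bT^d$, and $dd^c\chi_R\leq CR^{-2}\kappa$. For $j\geq 1$, Stokes' theorem and the inequalities $0\leq u\leq 2\log^+|f|+1$ give
\[
I_j(R)\leq\int u\,dd^c\chi_R\wedge(dd^cu)^{j-1}\wedge\kappa^{d-j}\leq C\,\frac{M_f(2R)+1}{R^2}\,I_{j-1}(2R).
\]
Since $I_0(R)$ is a constant multiple of $R^d$, iterating this and using (\ref{fubini}) we get
\[
|\deg f|\leq C\left(\frac{M_f(2^kR)+1}{R^2}\right)^k.
\]
It remains to take the lower limit as $R\ra\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
The upper bounds follow from Propositions \ref{degone} and \ref{upper}. The lower bound in (\ref{even}) is Proposition \ref{lower}, and the one in (\ref{odd}) follows from Theorem \ref{thB}.
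\end{proof}

\section{Applications}\label{sec6}

\subsection{Invertible matrices}
We need polynomial representatives of the generators of the odd homotopy groups of the unitary group. It is well known that they are provided by the following two results.

Suslin \cite{Su} proved that if $(\xi_0,\ldots,\xi_k)$ is a unimodular row over a commutative ring, then $(\xi_0,\xi_1,\xi_2^2,\ldots,\xi_k^k)$ is the first row of an invertible matrix. Over the coordinate ring of $Q_{2k+1}$ this gives a polynomial map
\[
\beta_k:Q_{2k+1}\ra\GL_{k+1}(\bC)
\]
whose first row, as a map to $\bC^{k+1}\setminus\{0\}$, has degree $k!$. By Bott \cite{Bo1}, the group $\pi_{2k+1}(U(k+1))$ is infinite cyclic and the first row of a generator has degree $\pm k!$. Hence $\beta_k$ is a generator, and it remains one in $\pi_{2k+1}(U)$.

\begin{proof}[Proof of Theorem \ref{thD}]
(i) By Remark \ref{groups}, a map of small lower type is homotopic to a homomorphism into a maximal torus, which after conjugation is diagonal. It remains to recall that $\diag(g,h)$ is homotopic to $\diag(gh,1)$.

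(ii) Since $d\leq 2N-1$, we have $[T^d,\GL_N(\bC)]=[T^d,U]$, and the group law is induced by pointwise multiplication. For a non-empty set $I\subset\{1,\ldots,d\}$, compose the coordinate projection $T^d\ra T^I$ with a map $T^I\ra S^{|I|}$ of degree one. These maps split the suspension of $T^d$ as a wedge of spheres, so they induce an isomorphism
\[
[T^d,U]\simeq\bigoplus_I\pi_{|I|}(U)=\bigoplus_{|I|\text{ odd}}\bZ.
\]
Let $(m_I)$ be an element of this group. If $I=\{j\}$, its $I$-component is represented by $\diag(z_j^{m_I},1,\ldots,1)$, which has type zero. If $|I|=2k+1\geq 3$, then $k+1\leq N$. The $I$-component is represented by $\beta_k\circ g_I$, bordered by an identity matrix, where $g_I:\bT^I\ra Q_{2k+1}$ has degree $\pm m_I$. By (\ref{odd}) we can choose $g_I$ of type bounded independently of $m_I$. The product of these $2^{d-1}$ maps represents the given class, and by (\ref{poly}) its type is bounded in terms of $d$ alone.
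\end{proof}

\subsection{A class of order two}
Our next example lies outside the stable range, and no integral of a closed form detects it.

\begin{example}\label{torsion}
Identify $Q_3$ with $\SL_2(\bC)$, put $\delta(v):=\diag(v,1)$, and define
\[
h:\bT^3\times\bC^*\ra\SL_2(\bC),\qquad h(z,v):=\delta(v)f_3(z)\delta(v)^{-1}f_3(z)^{-1}.
\]
This map has finite type. Its restriction to $T^4$ is homotopic to the composition of a map $T^4\ra S^4$ of degree $\pm 1$ with the Samelson product of generators of $\pi_1(U(2))$ and $\pi_3(U(2))$. By \cite{Bo2} this product is the non-zero element of $\pi_4(U(2))=\pi_4(SU(2))=\bZ/2$. The map $\pi_4(SU(2))\ra[T^4,SU(2)]$ is injective, because the top cell of $T^4$ splits off after one suspension. So $h$ is essential, although it induces the zero map in reduced cohomology.

By Theorem \ref{thB}, every holomorphic map homotopic to $h$ has lower type at least $c_4$. The least growth in this class is therefore exactly quadratic.
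\end{example}

\subsection{Fourier coefficients}

\begin{proof}[Proof of Corollary \ref{corF}]
The Fourier series of $\varphi$ defines a holomorphic map $f:\bT^d\ra\bC^{n+1}$. The identity $\sum f_j^2=1$ holds on $T^d$, hence everywhere, so $f$ takes values in $Q_n$. On $T_y$ we have
\[
|f|\leq C\sum_{k\in\bZ^d}e^{-a|k|^2+\langle k,y\rangle}=Ce^{|y|^2/4a}\sum_{k\in\bZ^d}e^{-a|k-y/2a|^2},
\]
and the last sum is bounded in $y$. Thus $\us(f)\leq 1/(4a)<c_d$ and Theorem \ref{thB} applies.

For the second assertion take $f=f_d$, with $z_1$ inverted if necessary, and choose $A>0$ with $M_f(R)\leq AR^2+C$. Cauchy's inequality on $T_y$ with $y=k/(2A)$ shows that the $k$-th coefficient of $f$ is $O(e^{-|k|^2/4A})$.
\end{proof}

\appendix

\section{Affine quadrics}\label{app}

We collect here the elementary facts about $Q_n$ which were used above. Writing $w=x+iy$ with $x,y\in\bR^{n+1}$, the equation of $Q_n$ becomes $|x|^2-|y|^2=1$ and $x\cdot y=0$. Hence $Q_n$ is diffeomorphic to the tangent bundle of $S^n$, and it deformation retracts onto its real points. The degree of a map $\bT^n\ra Q_n$ is that of the induced map $T^n\ra S^n$. By Hopf's theorem it determines the homotopy class.

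The model of $Q_{2k}$ in Section \ref{sec4} is related to the standard one by
\[
w_0=2\tau-1,\qquad w_{2j-1}=\xi_j+\eta_j,\qquad w_{2j}=i(\eta_j-\xi_j).
\]
For $Q_{2k+1}$ the standard coordinates are the $\frac12(\xi_j+\eta_j)$ and the $\frac i2(\eta_j-\xi_j)$. In both cases the real sphere is given by $\eta=\bar\xi$, together with $\tau\in\bR$ in the even case.

\begin{lem}\label{deg}
\begin{itemize}
\item[(i)] A simple map $\bT^{2k}\ra Q_{2k}$ has degree $\pm 1$.
\item[(ii)] On the projective closure $\overline Q_{2k}$ there is a smooth, closed, real $(k,k)$-form $\alpha$ whose integral over $S^{2k}$ is $\pm 1$.
\item[(iii)] Let $(\xi,\eta):T^{2k+1}\ra Q_{2k+1}$ be smooth. If $\xi$ meets an open ray from the origin of $\bC^{k+1}$ transversally and at exactly one point of $T^{2k+1}$, then the degree is $\pm 1$.
\end{itemize}
\end{lem}

\begin{proof}
The set $\Lambda:=\{\xi=0,\ \tau=0\}\simeq\bC^k$ is a closed complex submanifold of $Q_{2k}$. Along $\Lambda$ the functions $(\xi,\eta)$ are local coordinates on $Q_{2k}$, in which $\Lambda$ is given by $\xi=0$. It meets the real sphere only at the origin, and transversally. So the intersection number with $\Lambda$ is an isomorphism $H_{2k}(Q_{2k};\bZ)\ra\bZ$, which gives (i).

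The closure of $\Lambda$ is a linear subspace of dimension $k$ in the smooth quadric $\overline Q_{2k}$. The harmonic representative of its Poincar\'e dual has the properties required in (ii).

Finally, $\xi:Q_{2k+1}\ra\bC^{k+1}\setminus\{0\}$ maps the real sphere diffeomorphically onto the unit sphere, so it is a homotopy equivalence. This gives (iii).
\end{proof}

\end{document}
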